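# PDL without the ω-Rule: on Finite Axiomatizations of PDL with Intersection and Converse

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give finite axiomatizations of Propositional Dynamic Logic with intersection (IPDL) and with intersection and converse (ICPDL). The complete calculus previously known for IPDL treats the Kleene star by a rule with infinitely many premises.

We show that ICPDL is axiomatized by adding one axiom and one rule to the usual calculus for PDL with converse. The rule has one premise and uses a fresh atomic proposition. For IPDL, it suffices to replace the converse axioms by one axiom about cycles. If program inclusions are allowed as lines of proofs, IPDL even has a finite calculus of truth-preserving rules with no side condition. Finally, we prove that ICPDL has no calculus of this last kind. The completeness proof for ICPDL treats programs as conjunctive queries of tree-width 2 and eliminates their variables inside the calculus.

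## 1 Introduction

Propositional Dynamic Logic (PDL) is axiomatized by a handful of schemes due to Segerberg, in which iteration is governed by an induction axiom [17, 21]. Is a handful of schemes still enough once programs can be intersected?

The question dates back to the 1980s, when Danecki proved that PDL with intersection (IPDL) is decidable [6]. Today both IPDL and its extension with converse (ICPDL) are known to be 2ExpTime-complete [12, 19]. Their proof theory has lagged behind. Intersection is not modally definable, and the finite model property fails: the formula $[a^*](\langle a\rangle\top\wedge[a^+\cap\top?]\bot)$ is satisfiable only in infinite structures. The usual completeness proofs for the induction axiom build finite models, so they do not apply. Balbiani and Vakarelov axiomatized IPDL by resorting to an infinitary rule for iteration [4]. To our knowledge, no finite calculus has been published for either logic.

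We obtain such calculi, using in one step an idea of Figueira, Figueira and Pin [11]. They read an intersection as a conjunction of atoms, and classify the resulting *conjunctive programs* by the tree-width of their underlying graphs. In tree-width 2, variables can be removed one leaf bag at a time, each bag being summarized by an ICPDL program [11, §4]. They use this to compare expressive power and to decide satisfiability. Our two completeness proofs relate to it as follows.

- Without converse, our construction resembles this elimination: we grow a model one leaf bag at a time. We then remove the bags again to show that no forbidden path has appeared.
- With converse, we turn the elimination into derivations. Any variable of a conjunctive program can then be made the point of evaluation, where a single rule takes care of intersection.

### 1.1 Summary of results

**Intersection.** IPDL has a finite calculus whose lines are formulas and program inclusions, and whose rules have no side conditions (Theorem 10). It also has a finite Hilbert calculus, whose lines are formulas only.

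**Intersection and converse.** ICPDL is axiomatized (Theorem 14) by the calculus of PDL with converse together with

$$[\alpha](\varphi\vee\psi)\wedge[\beta](\varphi\vee\neg\psi)\to[\alpha\cap\beta]\varphi
\qquad\text{and}\qquad
\frac{[\alpha](\varphi\vee p)\wedge[\beta](\varphi\vee\neg p)\to\chi}{[\alpha\cap\beta]\varphi\to\chi}\ \ (p\text{ fresh}).$$

Both theorems cover the full languages, with arbitrary nesting of star, intersection and tests.

**Separation.** No finite set of truth-preserving rules without side conditions is complete for ICPDL, even if inclusions are allowed (Theorem 17). Thus converse changes the kind of calculus that is needed.

### 1.2 Related calculi

Passy and Tinchev axiomatize intersection in a language with nominals [22]. Balbiani and Vakarelov replace nominals by fresh propositions, first without iteration [3] and then with an infinitary rule [4]. The axiom and rule above express their characterization of intersection. Our contribution is that induction suffices alongside it.

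Iteration-free fragments have calculi without fresh propositions, due to Balbiani [2] and to Bruse, Kernberger and Lange [5]. We follow [5] in using program inclusions, and our axiom (Rot) is a fixed-shape relative of their scheme for moving tests along cycles. Docherty and Rowe leave intersection as future work for their non-wellfounded calculi [8].

On the algebraic side, the correspondence between star-free terms and graphs is classical [1]. Doumane and Pous axiomatize the identity-free, converse-free positive fragment [9], and show that composition, intersection and identity have no finite equational basis [10]. For signatures with converse, non-finite axiomatizability is due to Haiman [13] and to Hodkinson and Mikulás [16]. Theorem 17 is a counterpart of these results for ICPDL, and uses the rainbow method of [15, 16].

Our models are tree-like in the manner of [6, 11, 12]. The product of automata with loop tests in Section 5 comes from Göller, Lohrey and Lutz [12].

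## 2 Preliminaries

Formulas and programs of ICPDL are built from countably many atomic propositions $p$ and atomic programs $a$:

$$\varphi::=p\mid\bot\mid\varphi\to\varphi\mid[\pi]\varphi
\qquad
\pi::=a\mid\varphi?\mid\pi\cup\pi\mid\pi\circ\pi\mid\pi\cap\pi\mid\pi^*\mid\bar\pi .$$

IPDL is the fragment without the converse $\bar\pi$. The semantics in Kripke structures is the usual one [14]. We write $\alpha\beta$ for $\alpha\circ\beta$, which binds more tightly than $\cap$ and $\cup$, and we abbreviate

$$\langle\pi\rangle\varphi=\neg[\pi]\neg\varphi,\qquad \varepsilon=\top?,\qquad \mathbf 0=\bot?,\qquad \pi^+=\pi\pi^*,\qquad \mathrm{loop}(\pi)=\neg[\pi\cap\varepsilon]\bot .$$

An empty union is $\mathbf 0$. A *box* is a formula $[\pi]\varphi$, with *leading program* $\pi$ and *body* $\varphi$. The *top tests* of a program are the formulas $\varphi$ such that $\varphi?$ occurs in it outside any other test. Subformulas include those occurring in tests.

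The calculus $\mathsf{Seg}$ consists of a finite basis for propositional logic, modus ponens, necessitation, and the schemes

$$\begin{gathered}
[\alpha](\varphi\to\psi)\to([\alpha]\varphi\to[\alpha]\psi),\qquad [\psi?]\varphi\leftrightarrow(\psi\to\varphi),\\
[\alpha\cup\beta]\varphi\leftrightarrow[\alpha]\varphi\wedge[\beta]\varphi,\qquad [\alpha\beta]\varphi\leftrightarrow[\alpha][\beta]\varphi,\\
[\alpha^*]\varphi\leftrightarrow\varphi\wedge[\alpha][\alpha^*]\varphi,\qquad \varphi\wedge[\alpha^*](\varphi\to[\alpha]\varphi)\to[\alpha^*]\varphi .
\end{gathered}$$

By (Conv) we denote the two schemes $\varphi\to[\alpha]\langle\bar\alpha\rangle\varphi$ and $\varphi\to[\bar\alpha]\langle\alpha\rangle\varphi$.

**Fact 1** ([14, 17, 21]). *$\mathsf{Seg}$ derives every substitution instance of a valid formula without intersection and converse. $\mathsf{Seg}+\mathrm{Conv}$ derives every substitution instance of a valid formula without intersection.*

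An *inclusion* is an expression $\alpha\sqsubseteq\beta$, and $\alpha\equiv\beta$ stands for two opposite inclusions. The calculus $\mathsf{KA}$ has finitely many schemes, which state that:

- $\sqsubseteq$ is a preorder with least element $\mathbf 0$ and least upper bound $\cup$;
- composition is monotone and associative, has unit $\varepsilon$ and zero $\mathbf 0$, and distributes over $\cup$ on both sides;
- $\varepsilon\cup\alpha\alpha^*\sqsubseteq\alpha^*$, and from $\alpha\gamma\sqsubseteq\gamma$ one may infer $\alpha^*\gamma\sqsubseteq\gamma$.

**Fact 2** (Krob and Boffa; see [7, 18]). *$\mathsf{KA}$ derives every substitution instance of a language inclusion between regular expressions.*

We also use the classical fact that regular expressions, finite monoids and monadic second-order logic (MSO) define the same languages of finite words.

## 3 Calculi for intersection

**With inclusions.** The lines of the calculus $\mathsf{Inc}$ are formulas and inclusions. It consists of $\mathsf{Seg}$, $\mathsf{KA}$ and the following schemes.

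- **(I1)** $\alpha\cap\beta\sqsubseteq\alpha$ and $\alpha\cap\beta\sqsubseteq\beta$. From $\gamma\sqsubseteq\alpha$ and $\gamma\sqsubseteq\beta$ infer $\gamma\sqsubseteq\alpha\cap\beta$.
- **(I2)** $(\alpha\cup\alpha')\cap\beta\sqsubseteq(\alpha\cap\beta)\cup(\alpha'\cap\beta)$.
- **(I3)** $(\varphi?\,\alpha\,\psi?)\cap\beta\sqsubseteq\varphi?\,(\alpha\cap\beta)\,\psi?$.
- **(I4)** $(\varphi\vee\psi)?\sqsubseteq\varphi?\cup\psi?$ and $\alpha\sqsubseteq(\langle\alpha\rangle\top)?\,\alpha$.
- **(I5)** $\mathrm{loop}(\alpha)?\sqsubseteq\alpha$.
- **(I6)** From $\varphi\to\psi$ infer $\varphi?\sqsubseteq\psi?$. From $\alpha\sqsubseteq\beta$ infer $[\beta]\varphi\to[\alpha]\varphi$.

**With formulas only.** The calculus $\mathsf{Hil}$ consists of $\mathsf{Seg}$ and the following two schemes.

- **(Int)** $[\alpha](\varphi\vee\psi)\wedge[\beta](\varphi\vee\neg\psi)\to[\alpha\cap\beta]\varphi$.
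- **(Sep)** From $[\alpha](\varphi\vee p)\wedge[\beta](\varphi\vee\neg p)\to\chi$ infer $[\alpha\cap\beta]\varphi\to\chi$, provided that the atomic proposition $p$ does not occur in the conclusion.

**Rotating cycles.** In the absence of converse we add one more axiom.

- **(Rot)** $\mathrm{loop}(\alpha\,\varphi?\,\beta)\to\langle\alpha\rangle(\varphi\wedge\mathrm{loop}(\beta\alpha))$.

We take $\mathsf{Inc}+\mathrm{Rot}$ and $\mathsf{Hil}+\mathrm{Rot}$ in the language of IPDL, and $\mathsf{Hil}+\mathrm{Conv}$ in that of ICPDL.

**Proposition 3.** *These three calculi derive only valid formulas.*

*Proof.* Call a formula *true* in a structure if it holds at every world, and an inclusion true if it holds between the denoted relations. By inspection, all axioms are true in every structure, and all rules other than (Sep) preserve truth in each structure.

Suppose that the conclusion of (Sep) fails at a world $u$. Reinterpret $p$ as the set of $\alpha$-successors of $u$. Since $[\alpha\cap\beta]\varphi$ holds at $u$, so do $[\alpha](\varphi\vee p)$ and $[\beta](\varphi\vee\neg p)$, while $\chi$ still fails. Hence the premise is not valid. ∎

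## 4 Relation between the calculi

### 4.1 Hil simulates Inc

In an extension of $\mathsf{Hil}$, we let $\alpha\sqsubseteq\beta$ mean that $\vdash[\beta]\varphi\to[\alpha]\varphi$ for every $\varphi$.

**Proposition 4.** *Under this reading, the axioms of $\mathsf{Inc}$ hold, and its rules preserve derivability.*

*Proof.* The schemes of $\mathsf{KA}$, (I4) and (I6) need only $\mathsf{Seg}$. For instance, the star rule holds because induction turns $[\gamma]\varphi\to[\alpha][\gamma]\varphi$ into $[\gamma]\varphi\to[\alpha^*][\gamma]\varphi$.

For the other schemes, (Sep) lets us replace an assumption $[\alpha\cap\beta]\varphi$ by the assumptions $[\alpha](\varphi\vee p)$ and $[\beta](\varphi\vee\neg p)$, with $p$ fresh.

*(I1).* The axioms are (Int) with $\psi=\bot$ and with $\psi=\top$. For the rule, the two assumptions give $[\gamma](\varphi\vee p)$ and $[\gamma](\varphi\vee\neg p)$, hence $[\gamma]\varphi$.

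*(I2).* Replace $[\alpha\cap\beta]\varphi$ and $[\alpha'\cap\beta]\varphi$ using $p$ and $p'$. Then apply (Int) with $\psi=p\vee p'$.

*(I3).* We must derive $[(\varphi?\alpha\psi?)\cap\beta]\chi$ from $\neg\varphi$, and also from $[\alpha\cap\beta](\psi\to\chi)$. The first case follows from (I1). In the second, the new assumptions give $[\varphi?\alpha\psi?](\chi\vee(\psi\wedge p))$ and $[\beta](\chi\vee\neg(\psi\wedge p))$, and (Int) applies.

*(I5).* An instance of (Int) yields $[\alpha]\varphi\wedge\neg\varphi\to[\alpha\cap\varepsilon]\bot$. ∎

Until Section 8, the symbols $\vdash$, $\sqsubseteq$ and $\equiv$ refer to derivability in $\mathsf{Inc}+\mathrm{Rot}$ for IPDL, and in $\mathsf{Hil}+\mathrm{Conv}$ for ICPDL. In both, $\cup$, $\circ$, $\cap$ and ${}^*$ are monotone, and $\cap$ distributes over finite unions. A program $\alpha$ is *null* if $\alpha\sqsubseteq\mathbf 0$.

**Lemma 5.** *A program $\alpha$ is null iff $\vdash[\alpha]\bot$. Moreover, (I3) is an equivalence, and*

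$$\varphi?\psi?\equiv(\varphi\wedge\psi)?,\qquad \varphi?\cup\psi?\equiv(\varphi\vee\psi)?,\qquad \varphi?\cap\alpha\equiv(\varphi\wedge\mathrm{loop}(\alpha))? .$$

*Proof.* The first claim and the law for $\cup$ follow from (I4) and (I6). The reverse of (I3) follows from (I1).

By (I4), every $\gamma\sqsubseteq\varepsilon$ satisfies $\gamma\sqsubseteq(\langle\gamma\rangle\top)?$, and every test satisfies $\chi?\sqsubseteq\chi?\chi?$. These give the law for composition and, with (I5), $\alpha\cap\varepsilon\equiv\mathrm{loop}(\alpha)?$. Finally, $\varphi?\cap\alpha\equiv\varphi?(\varepsilon\cap\alpha)$ by (I3). ∎

### 4.2 Eliminating variables with converse

In this subsection we work in $\mathsf{Hil}+\mathrm{Conv}$.

**Lemma 6.** *Up to $\equiv$, converse is a monotone involution which fixes tests, reverses composition, and commutes with $\cup$, $\cap$ and ${}^*$.*

*Proof.* By (Conv), $\vdash\varphi\to[\alpha]\psi$ iff $\vdash\neg\psi\to[\bar\alpha]\neg\varphi$. Let $\alpha\sqsubseteq\beta$. From $\vdash\neg\varphi\to[\beta]\neg[\bar\beta]\varphi$ we get $\vdash\neg\varphi\to[\alpha]\neg[\bar\beta]\varphi$, and so $\vdash[\bar\beta]\varphi\to[\bar\alpha]\varphi$. Thus converse is monotone. The equivalences not involving $\cap$ follow from Fact 1. A monotone involution preserves greatest lower bounds, which covers $\cap$. ∎

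A *context* is given by $C::=\bullet\mid C\pi\mid\pi C\mid C\cap\pi\mid\pi\cap C$. We write $C[\psi]$ for the result of replacing $\bullet$ by $\psi?$. A context is a conjunctive program of tree-width 2 with a marked variable. By [11, §4], the property "the marked variable can be matched here" is therefore expressible in ICPDL. We need this fact in derivable form.

**Proposition 7.** *For every context $C$ there is a formula $\theta_C$, using only atomic propositions of $C$, such that for all $\psi$ the program $C[\psi]$ is null iff $\vdash\neg(\theta_C\wedge\psi)$.*

*Proof.* We first derive the modular law $\alpha\beta\cap\delta\sqsubseteq(\alpha\cap\delta\bar\beta)\beta$. By (Sep), the assumption $[\alpha\cap\delta\bar\beta][\beta]\varphi$ may be replaced by

$$[\alpha]([\beta]\varphi\vee p)\qquad\text{and}\qquad[\delta][\bar\beta]([\beta]\varphi\vee\neg p).$$

Let $\chi=\langle\bar\beta\rangle(p\wedge\neg[\beta]\varphi)$. The first assumption and (Conv) give $[\alpha\beta](\varphi\vee\chi)$, and the second gives $[\delta]\neg\chi$. So (Int) yields $[\alpha\beta\cap\delta]\varphi$.

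Write $\alpha\perp\delta$ if $\alpha\cap\delta$ is null. The modular law, applied to $(\alpha,\beta,\delta)$ and to $(\delta,\bar\beta,\alpha)$, gives the first equivalence below. The second follows by taking converses, and the third follows from (I1).

$$\alpha\beta\perp\delta\iff\alpha\perp\delta\bar\beta,\qquad
\alpha\beta\perp\delta\iff\beta\perp\bar\alpha\delta,\qquad
(\alpha\cap\beta)\perp\delta\iff\alpha\perp(\beta\cap\delta).$$

Since $C[\psi]\sqsubseteq C[\top]$, the program $C[\psi]$ is null iff $C[\psi]\perp C[\top]$. The three equivalences remove the layers of $C$ from the left-hand side one at a time. We arrive at $\psi?\perp\delta$, for a program $\delta$ independent of $\psi$. By Lemma 5 we can take $\theta_C=\mathrm{loop}(\delta)$. ∎

## 5 From programs to automata

This section gives a criterion for satisfiability that is shared by both completeness proofs.

**Labelled structures.** A set of formulas is *consistent* if no finite conjunction of its members is refutable. A *labelled structure* $K$ has a set of worlds, a set of $a$-edges for each atomic program $a$, and a maximal consistent set $\lambda(u)$ for each world $u$. The relation $\pi^K$ is defined as usual, except that tests are read from the labels:

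$$(\varphi?)^K=\{(u,u):\varphi\in\lambda(u)\}.$$

We say that $K$ *respects* $[\pi]\varphi$ if $[\pi]\varphi\in\lambda(u)$ and $(u,v)\in\pi^K$ imply $\varphi\in\lambda(v)$. It *fulfils* $[\pi]\varphi$ if, whenever $[\pi]\varphi\notin\lambda(u)$, there is $v$ with $(u,v)\in\pi^K$ and $\varphi\notin\lambda(v)$.

For a finite set $T$ of formulas, a *$T$-type* is a consistent conjunction which chooses, in a fixed order, either $\varphi$ or $\neg\varphi$ for each $\varphi\in T$. We write $\varphi\in\tau$ if $\vdash\tau\to\varphi$. Every label contains exactly one type. By Lemma 5, $\varepsilon\equiv\bigcup_\tau\tau?$, and $\tau?\tau'?$ is null for distinct types.

**Automata.** An *automaton* $A$ has finitely many states, an initial state $\iota$, a final state $f\ne\iota$, and finitely many transitions labelled by programs. Let $A_{qr}$ be the regular expression for the paths from $q$ to $r$ given by the usual recursion on the allowed intermediate states, with each transition replaced by its label. By Fact 2,

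$$\varepsilon\sqsubseteq A_{qq},\qquad A_{qr}A_{rs}\sqsubseteq A_{qs},\qquad \gamma\sqsubseteq A_{qr}\ \text{ for each transition }q\xrightarrow{\gamma}r. \tag{1}$$

The same inclusions hold between the relations denoted in any labelled structure.

The programs $A_{qr}$ are *minimal*: if programs $M_{qr}$ also satisfy (1), then $A_{qr}\sqsubseteq M_{qr}$. This follows along the recursion, since $M_{ss}^*\sqsubseteq M_{ss}$.

Let $\hat A$ extend $A$ with a transition from $q$ to $r$ labelled $\mathrm{loop}(A_{qr})?$, for all $q,r$. By (I5) and minimality, $\hat A_{qr}\equiv A_{qr}$.

We define an automaton $A(\rho)$ for each program $\rho$.

- For an atomic program or a test, it has one transition, from $\iota$ to $f$, labelled $\rho$.
- For $\cup$, $\circ$ and ${}^*$ we use Thompson's construction, labelling the new transitions by $\varepsilon$.
- For $\bar\alpha$ we reverse the transitions of $A(\alpha)$, replace each label by its converse, and swap $\iota$ and $f$.
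- For $\alpha\cap\beta$, let $A=A(\alpha)$ and $A'=A(\beta)$. The states are pairs, with the evident initial and final ones. From $(q,q')$ to $(r,r')$ there is a transition labelled $\hat A_{qr}\cap\hat A'_{q'r'}$.

**Lemma 8.** *For every program $\rho$, we have $A(\rho)_{\iota f}\sqsubseteq\rho$.*

*Proof.* By induction on $\rho$. The first two cases follow from Fact 2 and monotonicity. For converse, use minimality with $M_{qr}=\overline{A(\alpha)_{rq}}$, which satisfies (1) by Lemma 6. For intersection, the transition labels themselves satisfy (1), by (I1). So minimality bounds $A(\rho)_{\iota f}$ by $\hat A_{\iota f}\cap\hat A'_{\iota f}\sqsubseteq\alpha\cap\beta$. ∎

**Linkings.** A *linking* of $K$ is a directed multigraph on its worlds in which each edge, called a *link*, *carries* some set of programs. A *walk* is a nonempty sequence of consecutive links. A *run* of $A$ from $u$ to $v$ is a walk from $u$ to $v$ whose links carry, in order, the labels of some path of $A$ from $\iota$ to $f$.

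**Proposition 9.** *Let $\varphi_0$ belong to some label of $K$, and let $K$ fulfil every box occurring in $\varphi_0$. Then $\varphi_0$ is satisfiable, provided that $K$ has a linking with the following properties.*

- **(L1)** *If $\rho$ is $\varepsilon$, or an atomic program or test occurring in $\varphi_0$, and $(u,v)\in\rho^K$, then some link from $u$ to $v$ carries $\rho$.*
- **(L2)** *If $\alpha\cap\beta$ occurs in $\varphi_0$ and both $A(\alpha)$ and $A(\beta)$ have runs from $u$ to $v$, then so does $A(\alpha\cap\beta)$. If $\bar\alpha$ occurs in $\varphi_0$ and $A(\alpha)$ has a run from $u$ to $v$, then $A(\bar\alpha)$ has one from $v$ to $u$.*
- **(L3)** *Let $[\rho]\varphi$ occur in $\varphi_0$ and let $A=A(\rho)$. If a link from $u$ to $v$ carries the label of a transition of $A$ from $q$ to $r$, and $[A_{qf}]\varphi\in\lambda(u)$, then $[A_{rf}]\varphi\in\lambda(v)$.*

*Proof.* Let $\rho$ occur in $\varphi_0$. By induction on $\rho$, using (L1) and (L2), the automaton $A=A(\rho)$ has a run from $u$ to $v$ whenever $(u,v)\in\rho^K$.

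Suppose moreover that $[\rho]\varphi$ occurs in $\varphi_0$ and belongs to $\lambda(u)$. Then $[A_{\iota f}]\varphi\in\lambda(u)$ by Lemma 8. Following the run with (L3) gives $[A_{ff}]\varphi\in\lambda(v)$, and so $\varphi\in\lambda(v)$. Hence $K$ respects every box occurring in $\varphi_0$.

Make $p$ true at $u$ iff $p\in\lambda(u)$. By induction, a subformula of $\varphi_0$ holds at $u$ iff it belongs to $\lambda(u)$. Indeed, for a box $[\rho]\varphi$ the inductive hypothesis on tests shows that $\rho$ denotes $\rho^K$, and $K$ both respects and fulfils the box. ∎

## 6 Completeness for IPDL

**Theorem 10.** *An IPDL formula is valid iff it is derivable in $\mathsf{Inc}+\mathrm{Rot}$, iff it is derivable in $\mathsf{Hil}+\mathrm{Rot}$.*

By Propositions 3 and 4, it suffices to show that every formula $\varphi_0$ which is consistent in $\mathsf{Inc}+\mathrm{Rot}$ is satisfiable.

### 6.1 Normal form

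*Normal* formulas $\theta$ and *strict* programs $\gamma$ are defined by

$$\theta::=p\mid\bot\mid\theta\to\theta\mid[\gamma]\theta\mid[\gamma\cap\varepsilon]\bot,
\qquad
\gamma::=a\mid\mathbf 0\mid\theta?\gamma\mid\gamma\theta?\mid\gamma\cup\gamma\mid\gamma\gamma\mid\gamma\cap\gamma\mid\gamma^+ .$$

**Lemma 11.** *Every formula is provably equivalent to a normal one. Every program is provably equivalent to some $\theta?\cup\gamma$, with $\theta$ normal and $\gamma$ strict.*

*Proof.* By simultaneous induction. For $\cup$, $\circ$ and $\cap$, distribute over the unions and apply Lemma 5, noting that $\mathrm{loop}(\theta?)$ is equivalent to $\theta$. For the star, $(\theta?\cup\gamma)^*\equiv\varepsilon\cup\gamma^+$ because $\theta?\sqsubseteq\varepsilon$. Finally, $[\theta?\cup\gamma]\theta'$ is equivalent to $(\theta\to\theta')\wedge[\gamma]\theta'$. The remaining cases are immediate. ∎

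We may thus assume that $\varphi_0$ is normal. In the rest of the section, $A$ ranges over the automata of the programs occurring in $\varphi_0$, and $a$ over its atomic programs. Let $T$ consist of:

- the subformulas of $\varphi_0$;
- all formulas $\mathrm{loop}(A_{qr})$;
- all formulas $[A(\rho)_{qf}]\varphi$, where $[\rho]\varphi$ occurs in $\varphi_0$.

Types are $T$-types. Since a type decides $\mathrm{loop}(A_{qr})$, axiom (I5) gives:

$$\text{if }\tau\wedge\mathrm{loop}(\delta)\text{ is consistent and }\delta\sqsubseteq A_{qr},\text{ then }\tau?\sqsubseteq A_{qr}. \tag{2}$$

### 6.2 Finite witnesses

We describe series-parallel graphs by *terms*, each with a source type and a target type.

- A triple $(\tau,a,\tau')$ is a term from $\tau$ to $\tau'$.
- If $t_1$ goes from $\tau$ to $\tau''$ and $t_2$ from $\tau''$ to $\tau'$, then $t_1\circ t_2$ is a term from $\tau$ to $\tau'$.
- If $t_1$ and $t_2$ both go from $\tau$ to $\tau'$, then so does $t_1\cap t_2$.

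Let $\gamma$ be strict, with top tests in $T$. Its set $\mathrm{Exp}(\gamma)$ of *expansions* is defined as follows. The expansions of $a$ are all terms $(\tau,a,\tau')$, and $\mathbf 0$ has none. Those of $\theta?\gamma$ (resp. $\gamma\theta?$) are the expansions of $\gamma$ whose source (resp. target) type contains $\theta$. For $\cup$ we take the union. For $\circ$ and $\cap$ we combine expansions of the two arguments whenever their types allow it. Finally, $\mathrm{Exp}(\gamma^+)$ is the closure of $\mathrm{Exp}(\gamma)$ under $\circ$.

To avoid an infinitary rule, we summarize terms by finitely many programs. Let $U=(\bigcup_a a)^*$, and let $\Delta$ be the finite set of all programs of the forms

$$\mathbf 0,\qquad a,\qquad \tau?\,U\,\tau'?,\qquad A_{qr},\qquad A_{qq'}\,\tau?\,A_{r'r}.$$

Let $\lceil\delta\rceil$ be the intersection, in a fixed order, of all $\eta\in\Delta$ with $\delta\sqsubseteq\eta$, provided there is one. Then $\delta\sqsubseteq\lceil\delta\rceil$, and these two programs are included in the same members of $\Delta$. Define

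$$\mathrm{val}(\tau,a,\tau')=\lceil\tau?\,a\,\tau'?\rceil,\qquad
\mathrm{val}(t_1\star t_2)=\lceil\mathrm{val}(t_1)\star\mathrm{val}(t_2)\rceil\quad\text{for }\star\in\{\circ,\cap\}.$$

By induction, a term $t$ from $\tau$ to $\tau'$ has a well-defined value, included in $\tau?U\tau'?$. Hence (I1) and (I3) give

$$\mathrm{val}(t)\equiv\tau?\,\mathrm{val}(t)\,\tau'? . \tag{3}$$

Since $\mathbf 0\in\Delta$, if $\mathrm{val}(t)$ is not null then neither is the value of any subterm of $t$.

**Lemma 12.** *We have $\gamma\sqsubseteq\bigcup\{\mathrm{val}(t):t\in\mathrm{Exp}(\gamma)\}$, and this union is finite.*

*Proof.* There are finitely many values. We argue by induction on $\gamma$. For $a$, use $\varepsilon\equiv\bigcup_\tau\tau?$. The cases $\mathbf 0$ and $\cup$ are immediate. For $\theta?\gamma$ and $\gamma\theta?$, the discarded expansions contribute null programs, by (3).

For $\star\in\{\circ,\cap\}$, distribute $\star$ over the two unions. If $t_1\star t_2$ is a term, then $\mathrm{val}(t_1)\star\mathrm{val}(t_2)\sqsubseteq\mathrm{val}(t_1\star t_2)$. Otherwise, (3) and (I3) bring the tests of two distinct types together, so $\mathrm{val}(t_1)\star\mathrm{val}(t_2)$ is null.

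For $\gamma^+$, let $V$ be the union in question. Then $\gamma\sqsubseteq V$ by the inductive hypothesis, and $VV\sqsubseteq V$ by the previous paragraph. The star rule gives $\gamma^+\equiv\gamma^*\gamma\sqsubseteq\gamma^*V\sqsubseteq V$. ∎

Now consider a type $\tau$ and a box which occurs in $\varphi_0$ but is not in $\tau$. We choose a *witness* for it, using Lemma 12 and (3).

- For a box $[\gamma]\theta$, the program $\tau?\gamma(\neg\theta)?$ is not null. So some $t\in\mathrm{Exp}(\gamma)$ with non-null value goes from $\tau$ to a type not containing $\theta$. We call $t$ an *open* witness.
- For a box $[\gamma\cap\varepsilon]\bot$, the program $\tau?(\gamma\cap\varepsilon)\tau?\equiv(\tau\wedge\mathrm{loop}(\gamma))?$ is not null. So, using (I2) and (I3), some $t\in\mathrm{Exp}(\gamma)$ from $\tau$ to $\tau$ makes $\tau\wedge\mathrm{loop}(\mathrm{val}(t))$ consistent. We call $t$ a *cyclic* witness.

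### 6.3 The model

We build $K$ together with its linking. Each world $u$ has a type $\tau_u$, a label containing $\tau_u$, and an *idle* link from $u$ to $u$ with value $\tau_u?$. The other links are *proper*. Each proper link is tagged by a term, whose value it inherits. A link $e$ carries $\delta$ iff $\mathrm{val}(e)\sqsubseteq\delta$.

We start from one world whose type contains $\varphi_0$, and perform steps of four kinds.

1. For an open witness $t$ of $\tau_x$, add a world $y$ of the target type of $t$, and a link from $x$ to $y$ tagged $t$.
2. For a cyclic witness $t$ of $\tau_x$, add a link from $x$ to $x$ tagged $t$.
3. For a link $e$ tagged $t_1\cap t_2$, add two links parallel to $e$, tagged $t_1$ and $t_2$.
4. For a link $e$ from $x$ to $y$ tagged $t_1\circ t_2$, add a world $z$ of the middle type. Add a link $e_1$ from $x$ to $z$ tagged $t_1$, and a link $e_2$ from $z$ to $y$ tagged $t_2$.

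Nothing is ever removed. We schedule the steps so that each applicable step is performed exactly once, and let $K$ be the limit. Its $a$-edges are given by the links tagged $(\tau,a,\tau')$.

By induction on $\gamma$, the ends of a link tagged by an expansion of $\gamma$ are related by $\gamma^K$. So $K$ fulfils the boxes occurring in $\varphi_0$. Also, no link has a null value.

Step 4 adds a leaf bag $\{x,z,y\}$ to a tree decomposition of width 2. The next lemma eliminates these bags from walks.

A walk $e_1\cdots e_n$ *admits* $(A,q,r)$ if there are states $q=q_0,\dots,q_n=r$ with $\mathrm{val}(e_j)\sqsubseteq A_{q_{j-1}q_j}$ for all $j$. A walk *dominates* another with the same ends if it admits every triple that the other admits. Domination is transitive and compatible with concatenation. By (1) and (3), inserting or deleting idle links does not change what a walk admits, as long as the walk stays nonempty. We do this silently.

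**Lemma 13.** *The following hold at every finite stage.*

- **(P1)** *If there is a walk from $u$ to $v$, then one such walk dominates all the others. For $u=v$, the idle link does.*
- **(P2)** *Let $e$ be a proper link from $x$ to $y$, and let some walk from $y$ to $x$ admit $(A,r,q)$. For all states $q',r'$ and types $\tau$, if $\mathrm{val}(e)\sqsubseteq A_{qq'}\,\tau?\,A_{r'r}$ then $\tau?\sqsubseteq A_{r'q'}$.*

*Proof.* Both properties hold initially. For each kind of step, we first show that every walk between old worlds is dominated by an old walk. Then (P1) persists for old worlds and (P2) for old links, so only new worlds and links remain to be checked.

**Step 1.** Only the idle link leaves $y$. Hence walks between old worlds are old, and (P2) is vacuous for the new link. A walk from an old world to $y$ is an old walk to $x$ followed by the new link, which gives (P1).

**Step 2.** Let $e$ be the new link. The formula $\tau_x\wedge\mathrm{loop}(\mathrm{val}(e))$ is consistent, so by (2) the idle link at $x$ dominates $e$.

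Now assume the hypotheses of (P2) for $e$. By (P1), $\tau_x?\sqsubseteq A_{rq}$. Therefore

$$\mathrm{val}(e)\sqsubseteq\mathrm{val}(e)\,\tau_x?\sqsubseteq A_{qq'}\,\tau?\,A_{r'q},$$

and $\mathrm{loop}(A_{qq'}\tau?A_{r'q})$ is consistent. By (Rot), so is $\tau\wedge\mathrm{loop}(A_{r'q}A_{qq'})$. Then (2) gives $\tau?\sqsubseteq A_{r'q'}$.

**Step 3.** Every member of $\Delta$ carried by a new link is carried by $e$. So $e$ dominates the new links, and they inherit (P2) from $e$.

**Step 4.** The only proper link entering $z$ is $e_1$, and the only one leaving it is $e_2$. The link $e$ dominates $e_1e_2$, because all programs $A_{qr}$ belong to $\Delta$. This removes $z$ from walks between old worlds. Up to domination, a walk from $z$ to an old world is $e_2$ followed by an old walk, and a walk from an old world to $z$ is an old walk followed by $e_1$. This gives (P1) for such pairs.

Consider a walk from $z$ to $z$ which uses a proper link and admits $(A,r',q')$. There are states $r,q$ such that $\mathrm{val}(e_2)\sqsubseteq A_{r'r}$, some old walk from $y$ to $x$ admits $(A,r,q)$, and $\mathrm{val}(e_1)\sqsubseteq A_{qq'}$. By (3) and the choice of $\Delta$,

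$$\mathrm{val}(e)\sqsubseteq A_{qq'}\,\tau_z?\,A_{r'r}.$$

Then (P2) for $e$ gives $\tau_z?\sqsubseteq A_{r'q'}$. So the idle link dominates the walk, and (P1) holds.

Assume the hypotheses of (P2) for $e_1$. For some state $s$, we have $\mathrm{val}(e_2)\sqsubseteq A_{rs}$ and an old walk from $y$ to $x$ admitting $(A,s,q)$. Then $\mathrm{val}(e)\sqsubseteq A_{qq'}\tau?A_{r's}$, and (P2) for $e$ gives the conclusion.

Finally, assume them for $e_2$. For some state $s$, we have an old walk from $y$ to $x$ admitting $(A,r,s)$, and $\mathrm{val}(e_1)\sqsubseteq A_{sq}$. Then $\mathrm{val}(e)\sqsubseteq A_{sq'}\tau?A_{r'r}$, and (P2) for $e$ applies again. ∎

*Proof of Theorem 10.* We check the conditions of Proposition 9. Condition (L1) is witnessed by the idle links and by the links tagged $(\tau,a,\tau')$, since $a\in\Delta$.

For (L2), two runs from $u$ to $v$ lie in a common finite stage, and they admit $(A(\alpha),\iota,f)$ and $(A(\beta),\iota,f)$. By (P1), one walk admits both triples. By (I1) and $\hat A_{qr}\equiv A_{qr}$, this walk is a run of $A(\alpha\cap\beta)$.

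Suppose that (L3) fails for a link $e$ and a transition label $\gamma$. Then $\tau_u$ contains $[A_{qf}]\varphi$, hence $[\gamma][A_{rf}]\varphi$, while $\tau_v$ contains $\neg[A_{rf}]\varphi$. So $\tau_u?\gamma\tau_v?$ is null. But it includes $\mathrm{val}(e)$, a contradiction. ∎

## 7 Completeness for ICPDL

**Theorem 14.** *An ICPDL formula is valid iff it is derivable in $\mathsf{Hil}+\mathrm{Conv}$.*

With converse, a cycle can be travelled in both directions, so one walk need not dominate all the others. We therefore use (Sep) to obtain finite witnesses that respect any prescribed finite set of boxes. We then glue these witnesses into a tree.

### 7.1 Programs as languages

Let $\Sigma$ be a finite set of programs, regarded as letters. An *expression* is built from letters, $\mathbf 0$ and $\varepsilon$ using $\cup$, $\circ$, ${}^*$ and $\cap$. Its *depth* is its nesting depth of $\cap$. Its language $L(e)$ is defined as for regular expressions, with three new symbols for intersection:

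$$L(e\cap e')=\{\lfloor w\,\|\,w'\rfloor:w\in L(e),\ w'\in L(e')\}.$$

Let $W_0=\Sigma^*$ and $W_{d+1}=(\Sigma\cup\lfloor W_d\|W_d\rfloor)^*$. An expression of depth at most $d$ has a regular language contained in $W_d$. We also read words as programs, with $\lfloor w\|w'\rfloor$ standing for $w\cap w'$. Then $e^K=\bigcup_{w\in L(e)}w^K$ in every labelled structure $K$.

Part (b) of the next lemma is in the spirit of the completeness theorem for bi-Kleene algebras [20].

**Lemma 15.**

- **(a)** *Every regular subset of $W_d$ is the language of an expression of depth at most $d$.*
- **(b)** *If $L(e)\subseteq L(e')$, then $e\sqsubseteq e'$.*
- **(c)** *Add $\bullet$ as a letter. A regular subset of $W_d$ whose words contain exactly one $\bullet$ is a finite union of languages of contexts built from expressions over $\Sigma$.*

*Proof.* We prove (a), and (b) for expressions of depth at most $d$, by induction on $d$. For $d=0$ these are Kleene's theorem and Fact 2.

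Let $d>0$, and let $h$ be a morphism from words into a finite monoid. For each $m\in h(W_{d-1})$, choose an expression $g_m$ of depth less than $d$ with language $W_{d-1}\cap h^{-1}(m)$. Extend $\Sigma$ to $\Sigma'$ by letters $c_{mn}$, for $m,n\in h(W_{d-1})$.

For $w\in W_d$, obtain $w^\flat$ by replacing each outermost factor $\lfloor w'\|w''\rfloor$ by $c_{h(w')h(w'')}$. This maps $W_d$ onto $\Sigma'^*$. For a regular expression $r$ over $\Sigma'$, obtain $r^\sharp$ by replacing each $c_{mn}$ by $g_m\cap g_n$. Then

$$L(r^\sharp)=\{w\in W_d:w^\flat\in L(r)\}.$$

For (a), let $h$ recognize the given language. There is a morphism $h'$ with $h(w)=h'(w^\flat)$ for all $w\in W_d$. So the language has the form $L(r^\sharp)$.

For (b), let $h$ recognize $L(g)$ for every argument $g$ of an outermost intersection of $e$ or $e'$. By the inductive hypothesis, $g\equiv\bigcup_{m\in h(L(g))}g_m$. Distributing $\cap$ over these unions gives $e\equiv r^\sharp$ and $e'\equiv r'^\sharp$ for some $r,r'$, with unchanged languages. Since $\flat$ is onto, $L(r)\subseteq L(r')$, and Fact 2 applies.

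For (c), take an expression $e$ from (a), whose proof works for any alphabet. Write $e^0$ for $e$ with $\bullet$ replaced by $\mathbf 0$. Define a finite set $D(e)$ of contexts by $D(\bullet)=\{\bullet\}$, by $D(e)=\emptyset$ for the other letters and the constants, and by

$$\begin{aligned}
D(e\cup e')&=D(e)\cup D(e'),\\
D(e\star e')&=\{C\star e'^0:C\in D(e)\}\cup\{e^0\star C:C\in D(e')\}\quad\text{for }\star\in\{\circ,\cap\},\\
D(e^*)&=\{(e^0)^*\,C\,(e^0)^*:C\in D(e)\}.
\end{aligned}$$

By induction, these contexts generate precisely the words of $L(e)$ with one $\bullet$. ∎

### 7.2 Finite witnesses

**Proposition 16.** *Let $S$ be a finite set of boxes, and let $\pi$ be a program which is not null. There is a labelled structure $B$ with finitely many worlds which respects every member of $S$ and satisfies $\pi^B\ne\emptyset$.*

*Proof.* We argue for all $\pi$ at once, by induction on the total size of the leading programs of $S$, where a test has size 1. Let $T$ consist of the top tests of $\pi$, the members of $S$, their bodies, and the top tests of their leading programs. Types are $T$-types.

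**Case 1: all leading programs are atomic.** We use the finite model of Kozen and Parikh [17]. The worlds of $B$ are the types, each labelled by a maximal consistent set containing it. There is an $a$-edge from $\tau$ to $\tau'$ iff $\tau?a\tau'?$ is not null. Then $B$ respects $S$.

We claim that, for $\rho$ with top tests in $T$, if $\tau?\rho\tau'?$ is not null then $(\tau,\tau')\in\rho^B$. The proof is by induction on $\rho$. Tests and unions are immediate. For composition, insert $\bigcup_{\tau''}\tau''?$ in the middle. For intersection use (I1), and for converse use Lemma 6. For $\alpha^*$, let $\chi$ be the disjunction of the types reachable from $\tau$ by $(\alpha^B)^*$. The inductive hypothesis gives $\vdash\chi\to[\alpha]\chi$. Hence $\vdash\tau\to[\alpha^*]\chi$, and $\tau'$ is reachable.

As $\pi$ is not null, some $\tau?\pi\tau'?$ is not null. So $\pi^B\ne\emptyset$.

**Case 2: some leading program is neither atomic nor an intersection.** Replace its box according to the table.

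| Box | Replaced by |
|---|---|
| $[\psi?]\varphi$ | nothing |
| $[\alpha\cup\beta]\varphi$ | $[\alpha]\varphi$ and $[\beta]\varphi$ |
| $[\alpha\beta]\varphi$ | $[\alpha][\beta]\varphi$ and $[\beta]\varphi$ |
| $[\alpha^*]\varphi$ | $[\alpha][\alpha^*]\varphi$ |
| $[\bar\alpha]\varphi$ | $[\alpha]\neg[\bar\alpha]\varphi$ |

Labels are closed under derivable implications, so a structure respecting the new boxes respects the old one. The last row uses $\vdash\neg\varphi\to[\alpha]\neg[\bar\alpha]\varphi$. The size decreases, and the inductive hypothesis applies.

**Case 3: $S$ contains a box $\xi=[\alpha\cap\beta]\varphi$.** Let $S'=S\setminus\{\xi\}$. We assume that no suitable $B$ exists, and show that $\pi$ is null.

Using Lemma 6, push the converses of $\pi$ down to atomic programs, leaving the tests unchanged. Let $\eta=\bigcup_\tau\tau?$. Replace each $\psi?$, for a top test $\psi$, by $\bigcup_{\tau\ni\psi}\tau?$. Outside tests, replace each $a$ by $a\eta$ and each $\bar a$ by $\bar a\eta$. Finally, prefix the result with $\eta$.

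This gives an expression $e$ over a finite alphabet of letters $a$, $\bar a$ and $\tau?$. We have $e\equiv\pi$, and $e^K=\pi^K$ for all labelled structures $K$.

Each $w\in L(e)$ is a conjunctive program, and we consider its canonical structure $B_w$. Take the gaps between the symbols of $w$, including the two ends, and make the following identifications.

- Identify the two gaps around each letter $\tau?$.
- In each factor $\lfloor w'\|w''\rfloor$, identify the first gaps of the factor, of $w'$ and of $w''$. Do the same with their last gaps.

The resulting classes are the worlds of $B_w$. A letter $a$ gives an $a$-edge from the gap before it to the gap after it, and $\bar a$ gives the opposite edge. A letter $\tau?$ *marks* its class with $\tau$. Thanks to the factors $\eta$, every class is marked.

Call $w$ *coherent* if no class has two different marks. In that case we label each class by a maximal consistent set containing its mark, and we have $\pi^{B_w}\ne\emptyset$. By our assumption, $B_w$ does not respect $S$.

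We use the following observation. If $w^K\ne\emptyset$, then some edge-preserving map $h$ from $B_w$ to $K$ sends each class to a world whose label contains its marks. Hence $w$ is coherent, the labels of $u$ and $h(u)$ agree on $T$, and $h$ preserves the relation of every program with top tests in $T$.

Define the following languages.

- $L_0$ consists of those $w\in L(e)$ which are incoherent, or for which $B_w$ does not respect $S'$.
- For each type $\tau\ni\xi$, the language $L_\tau$ consists of the words $w_1\bullet w_2$ such that $w=w_1\,\tau?\,w_2$ is a coherent word of $L(e)$, and the class of the displayed letter has an $(\alpha\cap\beta)^{B_w}$-successor whose label omits $\varphi$.

These languages are regular. Indeed, the identification of gaps, the edges and the marks are MSO-definable in words of bounded depth. By induction on programs, so is $\rho^{B_w}$ for every $\rho$ with top tests in $T$.

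By Lemma 15, $L_0=L(e_0)$ for an expression $e_0$, and $L_\tau=\bigcup_{C\in\mathcal C_\tau}L(C)$ for finite sets $\mathcal C_\tau$ of contexts. Every word of $L(e)$ belongs to $L_0$, or arises from a word of some $L_\tau$ by replacing $\bullet$ with $\tau?$. Thus Lemma 15(b) gives

$$\pi\ \sqsubseteq\ e_0\ \cup\ \bigcup_{\tau\ni\xi}\ \bigcup_{C\in\mathcal C_\tau}C[\tau].$$

We show that every program on the right is null. By the observation, $e_0^K=\emptyset$ whenever $K$ respects $S'$. So $e_0$ is null by the inductive hypothesis.

Now fix $\tau\ni\xi$ and $C\in\mathcal C_\tau$. Take $p$ occurring in no formula of $T$, and let

$$\sigma_1=[\alpha](\varphi\vee p),\qquad \sigma_2=[\beta](\varphi\vee\neg p),\qquad S''=S'\cup\{\sigma_1,\sigma_2\}.$$

Suppose that $K$ respects $S''$ and $C[\tau\wedge\sigma_1\wedge\sigma_2]^K\neq\emptyset$. Then some word of $L_\tau$ yields a map $h$ as in the observation, with $\sigma_1,\sigma_2\in\lambda(h(u))$ for the class $u$ of the displayed letter. Let $v$ be the successor of $u$ given by the definition of $L_\tau$. The label of $h(v)$ contains $\varphi\vee p$ and $\varphi\vee\neg p$ but not $\varphi$, which is impossible.

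Since $S''$ is smaller than $S$, the inductive hypothesis shows that $C[\tau\wedge\sigma_1\wedge\sigma_2]$ is null. By Proposition 7,

$$\vdash\sigma_1\wedge\sigma_2\to\neg(\theta_C\wedge\tau).$$

The proposition $p$ does not occur in $\theta_C$, $\tau$ or $\xi$. So (Sep) gives $\vdash\xi\to\neg(\theta_C\wedge\tau)$. As $\xi\in\tau$, we get $\vdash\neg(\theta_C\wedge\tau)$. By Proposition 7 again, $C[\tau]$ is null. ∎

### 7.3 The model

*Proof of Theorem 14.* Soundness is Proposition 3. Let $\varphi_0$ be consistent, and let $S$ consist of the following boxes:

- $[\hat A_{qr}\cap\varepsilon]\bot$, for each $A=A(\rho)$ with $\rho$ occurring in $\varphi_0$, and all states $q,r$;
- $[\gamma][A(\rho)_{rf}]\varphi$, for each $[\rho]\varphi$ occurring in $\varphi_0$ and each transition $q\xrightarrow{\gamma}r$ of $A(\rho)$.

Let $T$ consist of the subformulas of $\varphi_0$ and of the members of $S$. A *block* is a labelled structure with finitely many worlds that respects $S$.

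Start with a block given by Proposition 16 for the program $\varphi_0?$. Suppose that $u$ is a world already built, that $\tau$ is the $T$-type in its label, and that $[\rho]\varphi$ occurs in $\varphi_0$ but is not in $\lambda(u)$. Then $\tau?\rho(\neg\varphi)?$ is not null, so it relates some pair $(x,y)$ in a fresh block. Changing the label of $x$ to $\lambda(u)$ affects neither this fact nor the respect of $S$, because the two labels agree on $T$. Attach the block by identifying $x$ with $u$.

Do this for every world and every such box, and let $K$ be the union. Then $K$ fulfils the boxes occurring in $\varphi_0$. The incidence graph between worlds and blocks is a tree.

The links are the triples $(B,u,v)$ with $u,v$ in the block $B$. Such a link carries $\gamma$ iff $(u,v)\in\gamma^B$. Condition (L1) and the converse part of (L2) are immediate. Condition (L3) holds by (1) and the second family of boxes in $S$.

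It remains to treat intersections. Let $A=A(\rho)$, with $\rho$ occurring in $\varphi_0$, have a run from $u$ to $v$. Then there is a walk from $u$ to $v$ whose links carry $\hat A_{q_0q_1},\dots,\hat A_{q_{n-1}q_n}$, for some states with $q_0=\iota$ and $q_n=f$. Take a shortest such walk. Its consecutive links lie in different blocks, since otherwise they could be merged.

Suppose that a link $(B,z,z)$ carries $\hat A_{qr}$. As $B$ respects $[\hat A_{qr}\cap\varepsilon]\bot$, this box is not in $\lambda(z)$. So $\mathrm{loop}(A_{qr})\in\lambda(z)$. By the definition of $\hat A$, the link $(B',z,z)$ then carries $\hat A_{qr}$ for *every* block $B'$ containing $z$. In particular, such a link can be merged with any neighbouring link.

Hence the shortest walk is either a single link with equal ends, or a path without backtracking in the incidence tree. If $u=v$, it is a single link, which can be taken in any block containing $u$. If $u\ne v$, it follows the unique path from $u$ to $v$. In both cases the walk can be chosen independently of $A$. So runs of $A(\alpha)$ and $A(\beta)$ from $u$ to $v$ yield one walk which is a run of $A(\alpha\cap\beta)$.

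By Proposition 9, $\varphi_0$ is satisfiable. ∎

## 8 Separation

A *plain calculus* is a finite set of rules, each with finitely many premises (possibly none), such that:

- premises and conclusions are formulas or inclusions;
- rules are applied under arbitrary substitutions of formulas for atomic propositions and of programs for atomic programs;
- each rule preserves truth in every Kripke structure.

The calculus $\mathsf{Inc}+\mathrm{Rot}$ is plain.

**Theorem 17.** *No plain calculus derives all valid ICPDL formulas.*

Let $\Gamma=(V,E)$ be a finite graph without self-loops. The *colours* are the identity $\mathsf 1$, greens $\mathsf g_i$ for $i\in V$, yellow $\mathsf y$, black $\mathsf b$, whites $\mathsf w_I$ for $I\subseteq V$ with $|I|\le2$, and reds $\mathsf r_0,\mathsf r_1$ indexed modulo 2. The following triples are *forbidden*, in any order, and all others are *allowed*.

- **(F0)** $(\mathsf 1,c,c')$ with $c\ne c'$.
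- **(F1)** $(\mathsf g_i,\mathsf g_j,c)$ with $c$ green, yellow or white.
- **(F2)** $(\mathsf y,\mathsf y,\mathsf b)$.
- **(F3)** $(\mathsf g_i,\mathsf y,\mathsf w_I)$ with $i\notin I$.
- **(F4)** $(\mathsf r_k,\mathsf r_l,\mathsf r_m)$ with $k+l+m$ odd.
- **(F5)** $(\mathsf g_i,\mathsf g_j,\mathsf r_0)$ with $ij\in E$.

A *$\Gamma$-valuation* maps atomic propositions to truth values and atomic programs to sets of colours. It extends to all formulas and programs as follows.

- Boolean connectives, $\cup$ and $\cap$ have their usual meaning, and converse does nothing.
- $X\circ Y$ is the set of all $c''$ such that $(c,c',c'')$ is allowed for some $c\in X$ and $c'\in Y$.
- $X^*$ is $\{\mathsf 1\}$ if $X\subseteq\{\mathsf 1\}$, and is the set of all colours otherwise.
- $\varphi?$ has value $\{\mathsf 1\}$ if $\varphi$ is true, and $\emptyset$ otherwise.
- $[\pi]\varphi$ is true iff $\pi$ has value $\emptyset$ or $\varphi$ is true.

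An inclusion is true if it holds between the values.

**Lemma 18.** *If $\Gamma$ is bipartite, then for every $\Gamma$-valuation there is a Kripke structure in which the same formulas and inclusions are true.*

*Proof.* A *network* is a nonempty set with a symmetric colouring $N$ of its pairs, such that $N(u,v)=\mathsf 1$ iff $u=v$, and no triangle has forbidden colours. It is *saturated* if, whenever $(N(x,x'),c,c')$ is allowed, some $z$ has $N(x,z)=c$ and $N(z,x')=c'$.

Suppose that we have a saturated network. Interpret each atomic program as the preimage of its value under $N$. Make each atomic proposition true everywhere or nowhere, according to the valuation. By induction, the same description applies to all programs and formulas:

- For composition, use saturation and the absence of forbidden triangles.
- For boxes, and also for inclusions, every colour occurs at every world, since $(\mathsf 1,c,c)$ is allowed.
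- For the star, let $c\neq\mathsf 1$. Some $d\in\{\mathsf b,\mathsf w_\emptyset\}$ makes $(c,c,d)$ allowed, and all triples $(d,d,c')$ are allowed. So any two worlds are joined by four edges of colour $c$.

It remains to build a saturated network. Fix a proper colouring $\kappa:V\to\{0,1\}$. Call $v$ an *$i$-apex* of the ordered pair $(s,t)$ if $N(s,v)=\mathsf g_i$ and $N(v,t)=\mathsf y$. By (F1) and (F2), distinct apexes of a pair are joined by a red edge.

We construct a chain of finite networks, starting from one point, with the following invariant. For each pair $(s,t)$ there is a map $h$ from its apexes to $\{0,1\}$ such that $N(v,v')=\mathsf r_{h(v)+h(v')}$ for distinct apexes, and at least one of the following holds:

- (i) $h(v)=\kappa(i)$ for every $i$ and every $i$-apex $v$;
- (ii) $N(s,t)=\mathsf w_I$, where $I$ is not an edge of $\Gamma$.

Consider an unmet demand $(x,x',c,c')$, so that $c,c'\ne\mathsf 1$. Add a point $z$ with the demanded colours. For each old $v\notin\{x,x'\}$, consider the two unordered pairs of colours $(c,N(x,v))$ and $(c',N(x',v))$.

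1. If neither pair consists of two greens, let $N(z,v)=\mathsf w_I$, where $I$ is the set of $i$ such that one of the pairs is $(\mathsf g_i,\mathsf y)$.
2. Otherwise, if neither pair is $(\mathsf y,\mathsf y)$, let $N(z,v)=\mathsf b$.
3. Otherwise, $z$ and $v$ are both apexes of $(x,x')$, or both of $(x',x)$. Let $h$ be the map of that pair, and let $z$ be an $i$-apex. Put $N(z,v)=\mathsf r_{\kappa(i)+h(v)}$.

In cases 1 and 2, the triangles $zxv$ and $zx'v$ are allowed by construction. In case 3 only (F5) could apply, with $v$ a $j$-apex and $ij\in E$. Then (F3) excludes (ii). So $h(v)=\kappa(j)$, and the new colour is $\mathsf r_1$, which is allowed.

A triangle $zvv'$ with $v,v'\notin\{x,x'\}$ could only violate (F4). In that case its three points are apexes of the same pair, and the indices have even sum. So we have a network.

We check the invariant. The only green or yellow edges at $z$ lead to $x$ or $x'$. So an old pair gains an apex only if it is $(x,x')$ or $(x',x)$. If $z$ becomes an $i$-apex, we put $h(z)=\kappa(i)$, in agreement with case 3.

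A pair containing $z$ has its apexes among $x,x'$. With at most one apex, (i) can be met. With two, say an $i$-apex and a $j$-apex, the pair received the colour $\mathsf w_{\{i,j\}}$ in case 1. If $ij\in E$, then $N(x,x')=\mathsf r_1$ by (F5), and (i) can be met. Otherwise (ii) holds, and we choose $h$ to match $N(x,x')$.

A fair schedule meets all demands, and the union of the chain is saturated. ∎

*Proof of Theorem 17.* Consider a plain calculus in which each rule has at most $m\geq1$ subprograms, including those inside tests. Let $\Gamma$ be the cycle on $\{0,\dots,n-1\}$, with $n>4m$ odd.

**Claim.** *Every rule preserves truth under every $\Gamma$-valuation.*

Fix a rule and a valuation. Call $i$ *special* if $\mathsf g_i$ belongs to the value of a subprogram of the rule, and that value has at most two greens. There are at most $2m$ special vertices, so some edge $jk$ has no special end. Deleting it gives a bipartite graph $\Gamma'$ with the same colours. The only newly allowed triple is $(\mathsf g_j,\mathsf g_k,\mathsf r_0)$.

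Let $X,Y$ be values of subprograms, and suppose that the new triple contributes a colour to $X\circ Y$. One of its greens is then taken from $X$ or $Y$, say $\mathsf g_j$ from $X$. As $j$ is not special, $X$ has at least three greens. So $\mathsf g_l\in X$ for some $l$ not adjacent to $k$ in $\Gamma$. The triple $(\mathsf g_l,\mathsf g_k,\mathsf r_0)$ is allowed for $\Gamma$ and contributes the same colour.

Hence all formulas and programs of the rule have the same values over $\Gamma$ and over $\Gamma'$. The claim now follows from Lemma 18.

Values are compositional, so the claim extends to substitution instances. Thus every derivable formula is true under all $\Gamma$-valuations. We exhibit a valid formula which is not.

Take atomic programs $a_0,\dots,a_{n-1},d$, and write $a_n=a_0$. Define

$$R_{ij}=\bar a_ia_j\cap d\bar d,\qquad P_0=\varepsilon,\qquad P_j=P_{j-1}R_{j-1,j}\cap R_{0j},$$

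$$\delta_n\ =\ \Big\langle\bigcap_{i<n}a_id\Big\rangle\top\ \to\ \langle a_0\rangle\,\mathrm{loop}(P_n).$$

If the antecedent holds at a world $s$, there are $t$ and $x_0,\dots,x_{n-1}$ with $s\to_{a_i}x_i\to_dt$. Put $x_n=x_0$. Then $R_{ij}$ relates $x_i$ to $x_j$, and so $P_j$ relates $x_0$ to $x_j$. Hence $\delta_n$ is valid.

Now give $a_i$ the value $\{\mathsf g_i\}$ and $d$ the value $\{\mathsf y\}$. The antecedent is true, since $\mathsf b$ belongs to the value of each $a_id$. The value of each $R_{ij}$ is contained in $\{\mathsf 1,\mathsf r_0,\mathsf r_1\}$, and that of $R_{j-1,j}$ in $\{\mathsf r_1\}$. By (F0) and (F4), the value of $P_j$ is contained in $\{\mathsf 1,\mathsf r_0\}$ for even $j$, and in $\{\mathsf r_1\}$ for odd $j$. As $n$ is odd, $\mathrm{loop}(P_n)$ is false, and so is $\delta_n$. ∎

## 9 Conclusions

We have shown that iteration needs no infinitary rule in PDL with intersection, with or without converse. IPDL has a plain calculus. ICPDL has none, but one rule with a fresh proposition suffices.

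Our plain calculus for IPDL uses inclusions as auxiliary lines, and we do not know whether there is one whose lines are all formulas. Theorem 17 does not cover rules that preserve only validity. We also leave open the axiomatization of the logics of [11] with conjunctive programs of tree-width greater than 2.
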